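# The Module Category of the Higgsless USp(4) VOA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathrm{USp}(4)$ gauge theory with a half-hypermultiplet in the $\mathbf{16}$ has no Higgs branch, and its vertex operator algebra (VOA) is known to be strongly finite and logarithmic. We determine its entire abelian category of modules. There are four simple modules, two of which are projective. The other two form a block equivalent to the modules over an explicit 34-dimensional quiver superalgebra. We obtain the projective covers and show that the largest Jordan block of $L_0$ has size three, one more than the rank of the gauge group. We also prove the proposed closed form of the Schur index and compute the supercharacters of all simple and projective modules.

## 1 Introduction

Strongly finite VOAs are the natural setting in which to extend rational conformal field theory beyond semisimplicity. Chen, Deb and Rastelli [1] found new examples through the SCFT/VOA correspondence [4], by classifying the Lagrangian $\mathcal N=2$ SCFTs without a Higgs branch. They bootstrapped the VOAs of two of these theories, showed that they are $C_2$-cofinite, and deduced non-rationality from closed forms matched to the Schur index. They left the representation categories as an open problem.

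Jiang has since added two quivers of type $E_7$ and $E_8$ to the list, see [3]. Chen and Deb [2] proved that every entry is Higgsless and identified the two bootstrapped algebras with the BRST cohomology. All but two of the VOAs on the list are now known or conjectured [2, 3] to be extensions of Feigin–Tipunin algebras [5], whose modules are expected to be governed by quantum groups.

The $\mathrm{USp}(4)$ theory is one of the two exceptions. Chen and Deb showed that its VOA has no module of positive lowest weight. They also asked for modules of Higgsless VOAs on which $L_0$ is not diagonalizable. To our knowledge, neither the simple nor the logarithmic modules of this VOA have been classified.

Here we strengthen the statement that this VOA is strongly finite and non-rational to a complete description of its abelian category of modules. We do not treat the other Higgsless theories or the fusion product.

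Our model is the triplet algebra, for which null states constrain the modules [6, 7] and the category is known [8]. Detecting logarithmic modules by modularity is an idea of Miyamoto [9], and the Wronskian inequality that we use is that of Mathur, Mukhi and Sen [10].

Section 2 collects the input from [1]. Section 3 states the result and bounds the category from above. Section 4 uses modularity to show that the bound is attained, and Section 5 lists open questions. Appendix A contains the one longer null state calculation.

## 2 The VOA and its null states

Let $E=\mathbb C^2$, with a symplectic basis $\langle\xi_+,\xi_-\rangle=1$. The vertex superalgebra $\mathcal V$ has $c=-28$. Besides $T$, its generators are odd primaries $\Lambda(x)$ of weight 2, linear in $x\in E$, and even primaries $W(x,y)$ of weight 3, symmetric and bilinear. We write $W(x)=W(x,x)$. The OPEs of [1] read

$$\{\Lambda_m(x),\Lambda_n(y)\}=\langle x,y\rangle\Big(\tfrac{m-n}{2}L_{m+n}-\tfrac76(m^3-m)\delta_{m+n,0}\Big)+W_{m+n}(x,y),\tag{2.1}$$

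$$[W_m(x),\Lambda_n(y)]=\langle x,y\rangle\big(c_{m,n}\Lambda_{m+n}(x)-(T\Lambda)_{m+n}(x)\big),\tag{2.2}$$

where, with $k=m+n$,
$$c_{m,n}=2(m+2)(m+1)-3(m+2)(k+2)+\tfrac32(k+2)(k+3).$$
In particular $c_{0,0}=1$ and $c_{1,-1}=c_{-1,1}=c_{1,0}=c_{-2,1}=3$.

We take the following facts from [1].

- **(a)** $\mathcal V$ is simple, $C_2$-cofinite and strongly generated by these fields. The group $SL(E)$ acts on it by automorphisms.
- **(b)** There are no null states below weight five. At weight five, $W_{-3}(x)\Lambda_{-2}(x)|0\rangle=0$.
- **(c)** In $\mathcal R_{\mathcal V}=\mathcal V/C_2(\mathcal V)$ one has
$$2W_{+-}^2+W_{++}W_{--}=0,\qquad \tfrac56T^3+4T\Lambda_+\Lambda_-+8W_{+-}^2=0.$$

The modes of $W(x)$ and $\Lambda(x)$ commute, so (b) says that
$$\sum_m W_m(x)\Lambda_{n-m}(x)=0.\tag{2.3}$$

By a module we mean a finitely generated, $\mathbb Z_2$-graded, untwisted module. By $C_2$-cofiniteness it has finite length, and its generalized $L_0$-eigenspaces $M_h$ are finite-dimensional. We count modules up to the parity shift $\Pi$.

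On vectors killed by $L_n$ and $\Lambda_n$ for all $n\ge2$, normal ordering gives
$$(T\Lambda)_0=\Lambda_0(L_0+2)+L_{-1}\Lambda_1+\Lambda_{-1}L_1,\qquad (T\Lambda)_1=\Lambda_1(L_0+3)+\Lambda_0L_1 .\tag{2.4}$$
On lowest-weight vectors it also gives
$$(T\Lambda)_{-1}=\Lambda_{-1}(L_0+1)+L_{-1}\Lambda_0 .\tag{2.5}$$

## 3 Classifying the modules

### 3.1 Strategy and main result

Consider a quiver with two vertices $e,f$ and the following arrows:

- odd loops $\lambda(x)$ at $e$, linear in $x$;
- even arrows $u(x):e\to f$ and $d(x):f\to e$, quadratic in $x$.

Thus there are two loops and three arrows in each direction. Paths compose from right to left. Let $\mathcal B$ be the path superalgebra modulo the relations

$$u(x)\lambda(x)=0=\lambda(x)d(x),\tag{R1}$$
$$d(x)u(y)=\langle x,y\rangle\,\lambda(y)\lambda(x),\tag{R2}$$
$$u(x)d(y)=u(y)d(x).\tag{R3}$$

**Result:**

*(i) The simple $\mathcal V$-modules are the four modules in Table 1.*

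*(ii) There is an equivalence*
$$\mathcal V\text{-mod}\;\simeq\;\mathcal B\text{-mod}\,\oplus\,\mathrm{sVec}\,\oplus\,\mathrm{sVec},\qquad \dim\mathcal B=34 .$$
*The vertices $e,f$ correspond to $\mathcal L,\mathcal V$, and the semisimple blocks to $\mathcal S,\mathcal S'$.*

*(iii) Projective modules are injective. The projective covers of $\mathcal V$ and $\mathcal L$ have the radical layers*
$$\mathcal P_{\mathcal V}:\quad \mathcal V\;\big|\;3\mathcal L\;\big|\;6\mathcal V\oplus2\Pi\mathcal L\;\big|\;3\mathcal L\;\big|\;\mathcal V,$$
$$\mathcal P_{\mathcal L}:\quad \mathcal L\;\big|\;3\mathcal V\oplus2\Pi\mathcal L\;\big|\;2\Pi\mathcal V\oplus4\mathcal L\;\big|\;3\mathcal V\oplus2\Pi\mathcal L\;\big|\;\mathcal L .$$

*(iv) The largest Jordan block of $L_0$ on a $\mathcal V$-module has size exactly three.*

| Module | Lowest weight | Lowest space (even, odd) | Supercharacter |
|---|---|---|---|
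| $\mathcal V$ | $0$ | $(1,0)$ | $\chi_0=\frac15\big(\eta(5\tau)/\eta(\tau)-\eta(\tau)^4\big)$ |
| $\mathcal L$ | $-1$ | $(1,0)$ | $\eta(\tau)^4+3\chi_0$ |
| $\mathcal S$ | $-6/5$ | $(1,0)$ | $q^{-1/30}G(q)^2$ |
| $\mathcal S'$ | $-4/5$ | $(1,2)$ | $-q^{11/30}H(q)^2$ |

*Table 1. The simple modules. $G$ and $H$ are the Rogers–Ramanujan functions.*

In this section we show that there are no other simple modules, and that the modules of integer weight are governed by a quotient $\mathcal B'$ of $\mathcal B$. Section 4 shows that all four simple modules exist and that $\mathcal B'=\mathcal B$.

### 3.2 The Zhu algebra

The Zhu algebra [11] is the algebra of zero modes acting on lowest-weight vectors. It is finite-dimensional. By (2.1), the zero mode of $W(x,y)$ is $w(x,y)=\{\lambda(x),\lambda(y)\}$, where $\lambda(x)=\Lambda_0(x)$. So the algebra is generated by $\lambda$ and the central element $h=L_0$. Put
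$$t=h+1,\quad a=\lambda(\xi_+),\quad b=\lambda(\xi_-),\quad s=ab-ba,\quad \sigma=4s+t .$$
Equations (2.2)–(2.4) give
$$[a^2,b]=-\tfrac12ta,\qquad [b^2,a]=\tfrac12tb,\qquad \lambda(x)^3=0 .\tag{3.1}$$
We show in Appendix A that (c) gives
$$\sigma^2+(5t-1)\sigma+5t^2(t-2)=0 .\tag{3.2}$$

The last relation in (3.1) contains $a^2b+aba+ba^2=0$. Combining this with the first relation,
$$\sigma a=-a\sigma=3(ta-4ba^2)=6\,aba .\tag{3.3}$$
Hence the $SL(E)$-invariant element $\sigma$ anticommutes with $\lambda$. The commutator of (3.2) with $\lambda$ then yields
$$(5t-1)\,\sigma\lambda(x)=0.\tag{3.4}$$
We now split the Zhu algebra according to the eigenvalues of $t$.

**The part where $t$ is invertible.** By (3.1), the elements $\lambda/\sqrt t$ generate an action of $\mathfrak{osp}(1|2)$, whose finite-dimensional representations are completely reducible. Since $\lambda(x)^3=0$, only the trivial and the three-dimensional representation occur.

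On the trivial one $\sigma=t$, and (3.2) becomes $t(t-1)(5t+1)=0$. On the three-dimensional one $\sigma=\pm3t$, and (3.4) gives $5t=1$. This part of the Zhu algebra is therefore a quotient of $\mathbb C\times\mathbb C\times\mathrm{Mat}(1|2)$, with $h=0,-\frac65,-\frac45$ on the three factors.

**The part $A$ where $t$ is nilpotent.** Here $\sigma\lambda=0$. It follows that $\sigma^2=t\sigma$, and (3.2) becomes $(1-6t)\sigma=5t^2(t-2)$. Thus $t^2\lambda=0$, and $t^3=t^2\sigma\in t^4A$. Since $t$ is nilpotent, $t^3=0$ and $\sigma=-10t^2$. Using also (3.3) and $SL(E)$ covariance, we find
$$t=-4s-160s^2,\qquad \lambda(x)\lambda(y)\lambda(x)=0.\tag{3.5}$$
So $A$ is generated by $\lambda$, and it is spanned by
$$1;\qquad a,\ b;\qquad a^2,\ ab,\ ba,\ b^2;\qquad a^2b,\ ab^2;\qquad a^2b^2 .$$
Let $J$ be the ideal generated by $\lambda$. Then $J^5=0$, $t\in J^2$ and $t^2=32a^2b^2$.

There are thus at most four simple modules, with the lowest spaces of Table 1. The category splits according to $h$ modulo $\mathbb Z$. In each non-integer class, all composition factors have the same lowest weight. A module in such a class is generated by its lowest space, which is semisimple over the Zhu algebra, and each simple summand of that space generates a simple module. These two blocks are therefore semisimple.

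### 3.3 The quiver of the integer block

Let $M$ have integer weights, which are then at least $-1$. On $M_{-1}$ we have
$$L_1L_{-1}=2h,\qquad L_1\Lambda_{-1}(x)=\Lambda_1(x)L_{-1}=2\lambda(x),\qquad \Lambda_1(x)\Lambda_{-1}(y)=\langle x,y\rangle h+w(x,y).\tag{3.6}$$
This $3\times3$ matrix over $A$ is invertible, because $h\equiv-1$ modulo $J$. Consequently
$$M_0=L_{-1}M_{-1}\oplus\Lambda_{-1}(E)M_{-1}\oplus K,\qquad K=\{k\in M_0: L_1k=\Lambda_1k=0\}.$$
Let $e$ be the identity of $M_{-1}$. Let $f$ be the projection onto $K$, which is a polynomial in the modes. Define
$$u(x)=fW_{-1}(x):M_{-1}\to K,\qquad d(x)=W_1(x):K\to M_{-1}.$$
Taking $n=\mp1$ in (2.3) gives (R1).

For (R2), note that (2.2) and (2.4) give, on $M_{-1}$,
$$W_1(x)\Lambda_{-1}(y)=-\Lambda_1(y)W_{-1}(x)=(2-t)\langle x,y\rangle\lambda(x),\tag{3.7}$$
while $L_1W_{-1}=W_1L_{-1}=3w$. Inverting (3.6), we get
$$(1-f)W_{-1}(y)\equiv-2\Lambda_{-1}(y)\lambda(y)\pmod{L_{-1}J^2+\Lambda_{-1}J^3}.$$
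Therefore
$$W_1(x)(1-f)W_{-1}(y)\equiv-4\langle x,y\rangle\lambda(x)\lambda(y)\pmod{J^3}.$$

Next write $W_{-1}(y)=\{\Lambda_{-1}(y),\Lambda_0(y)\}$. On $M_0$ we have $[W_1(x),\Lambda_0(y)]=-\langle x,y\rangle\big(\Lambda_1(x)L_0+\Lambda_0(x)L_1\big)$. With (3.6) and (3.7) this gives
$$W_1(x)W_{-1}(y)\equiv\langle x,y\rangle\big(2\lambda(y)\lambda(x)+\langle x,y\rangle t\big)\pmod{J^3}.$$
By (3.5), $\langle x,y\rangle t\equiv4\lambda(y)\lambda(x)-4\lambda(x)\lambda(y)$. The even part of $J^3$ is spanned by $t^2$. Subtracting the last two displays, we obtain
$$d(x)u(y)=6\langle x,y\rangle\lambda(y)\lambda(x)+\kappa\langle x,y\rangle^2t^2\tag{3.8}$$
for some constant $\kappa$. Since $t\lambda(y)\lambda(x)=\frac18\langle x,y\rangle t^2$, the rescalings $u\to u(1-\frac43\kappa t)$ and $d\to d/6$ turn (3.8) into (R2). They preserve (R1).

We can now pass to a finite-dimensional algebra. The functor $F(M)=M_{-1}\oplus K$ is exact, and $\dim F(\mathcal V)=1$. If $v$ is the lowest vector of $\mathcal L$, then $W_{-1}v$ is singular by (3.7) and (3.8), so it vanishes. Hence $\dim F(\mathcal L)=1$ as well, and $F$ is faithful.

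Let $\mathcal B'$ be the algebra of operators on $F$ given by words in the modes, where two words are identified if they agree on all modules. Expanding the modes of normally ordered products and inducting on their weight shows that every word $M_{-1}\to M_0$ lies in $L_{-1}A+\Lambda_{-1}A+W_{-1}A$. The analogous statement holds in the other direction. So
$$e\mathcal B'e=A,\qquad f\mathcal B'e=uA,\qquad e\mathcal B'f=Ad .$$
The corner $f\mathcal B'f$ is a subquotient of the level-one Zhu algebra [13], which is finite-dimensional by $C_2$-cofiniteness. Thus $\dim\mathcal B'<\infty$.

Choose a module $P$ generated by a vector $p\in F(P)$ with zero annihilator in $\mathcal B'$. For any $m\in F(M)$, the submodule of $P\oplus M$ generated by $(p,m)$ projects isomorphically onto $P$, because it does so after applying $F$. Hence $F=\mathrm{Hom}(P,-)$. So $P$ is a projective generator, and the integer block is equivalent to $\mathcal B'$-mod.

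Finally, modules with $M_{-1}=0$ are sums of copies of $\mathcal V$ by Section 3.2. This gives $f\mathcal B'f=\mathbb Cf+uAd$, so $\mathcal B'$ is generated by $e,f,\lambda,u,d$.

### 3.4 The last relation

**Lemma 1:** *Relation (R3) holds in $\mathcal B'$ modulo paths of length at least three.*

*Proof.* Let $M$ correspond to the quotient of $\mathcal B'f$ by all paths that contain $\lambda$ or have length at least three. It carries an action of $SL(E)$ that fixes its generator $k$. The space $F(M)$ is even, and $\lambda=t=0$ on $M_{-1}$. It suffices to show that the triplet in $udk$ vanishes.

We may assume $M_{-1}\ne0$, so that $M_{-1}$ is a triplet. We undo the rescaling of $d$, and write $d(z)k=\sum_j\langle y_j,z\rangle^2v_j$ with $y_j\in E$ and $v_j\in M_{-1}$. The sum over $j$ is suppressed below. The triplet in $udk$ is then $\langle y,x\rangle u(x,y)v$, where $u(x,y)=fW_{-1}(x,y)$.

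Since $\mathcal V_1=0$, we have $M_1\cong\mathcal L_1\otimes M_{-1}$. In $\mathcal L$ the mode $W_{-1}$ kills the lowest vector, and $2\Lambda_{-1}(x)^2=W_{-2}(x)$. So the only triplet in $\mathcal L_1$ is the one created by $W_{-2}$. The invariant vector $L_{-1}k$ must therefore be
$$L_{-1}k=\alpha\,W_{-2}(y)v\tag{3.9}$$
for some number $\alpha$.

The odd vector $\Lambda_0(x)k$ lies in $\Lambda_{-1}M_{-1}$ and satisfies $\Lambda_1(z)\Lambda_0(x)k=W_1(z,x)k$. By (3.6),
$$\Lambda_0(x)k=\langle y,x\rangle\Lambda_{-1}(y)v .$$
Apply $\Lambda_1(x)$ to (3.9). The left side becomes $2\Lambda_0(x)k$. By (2.2) and (2.5), the right side becomes $-3\alpha\langle y,x\rangle\Lambda_{-1}(y)v$. Thus $\alpha=-\frac23$.

Now apply $fW_1(x)$ to (3.9). The left side becomes
$$3fW_0(x)k=6f\Lambda_0(x)^2k=6\langle y,x\rangle\,u(x,y)v .$$
By (2.2) and (2.4), the right side becomes
$$2\alpha\,fW_1(x)\Lambda_{-1}(y)^2v=2\alpha\langle x,y\rangle\,f\Lambda_0(x)\Lambda_{-1}(y)v=\tfrac43\langle y,x\rangle\,u(x,y)v .$$
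The coefficients differ, so the triplet vanishes. ∎

### 3.5 The structure of $\mathcal B$

A *supertrace* on a superalgebra is an even linear functional that vanishes on supercommutators.

**Lemma 2:** *The algebra $\mathcal B'$ is a quotient of $\mathcal B$. If $\mathcal B'$ has a supertrace $\phi$ with $\phi(a^2b^2)\neq0$, then $\mathcal B'=\mathcal B$. In that case $\mathcal B$ is self-injective and has exactly the content of Table 2.*

| Path length | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $e\mathcal Be$ | $\mathbf 1$ | $\mathbf 2$ | $\mathbf 1\oplus\mathbf 3$ | $\mathbf 2$ | $\mathbf 1$ |
| each of $f\mathcal Be$, $e\mathcal Bf$ | | $\mathbf 3$ | $\mathbf 2$ | $\mathbf 3$ | |
| $f\mathcal Bf$ | $\mathbf 1$ | | $\mathbf 1\oplus\mathbf 5$ | | $\mathbf 1$ |

*Table 2. The $SL(E)$ content of $\mathcal B$. Doublets are odd, and all other entries are even.*

*Proof.* The first steps apply to both $\mathcal B$ and $\mathcal B'$. All identities are polynomial in their arguments, so we may cancel factors $\langle x,y\rangle$. By (R1), there are $\mu(x),\nu(x)$, linear in $x$, such that
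$$u(x)\lambda(y)=\langle x,y\rangle\mu(x),\qquad \lambda(y)d(x)=\langle x,y\rangle\nu(x).$$
From $u(x)\lambda(x)d(z)=0$ we get $u\nu=0$, so all paths $u\lambda d$ vanish. Relations (R1) and (R2) imply $\lambda(y)\lambda(z)\lambda(y)=0$, and hence $\mu\lambda\lambda=\lambda\lambda\nu=0$. Since (R2) eliminates $du$, all paths of length five vanish.

The error term in Lemma 1 thus has length four, and any further arrow kills it. Multiply (R3) on the right by $u(z)$ and use
$$u(x)d(y)u(z)=\langle x,z\rangle\langle y,z\rangle\,\mu(x)\lambda(y).\tag{3.10}$$
This shows that $\mu(x)\lambda(y)$ is symmetric in $x,y$. Multiplying on the left by $d(z)$ shows the same for $\lambda(x)\nu(y)$.

Multiplying $\mu(x)\lambda(z)=\mu(z)\lambda(x)$ by $d(z)$ gives $\mu(z)\nu(z)=0$. So the paths of length four at $f$ are multiples of one singlet $\zeta$. The error term in Lemma 1 is a triplet, and therefore it vanishes. This proves that $\mathcal B'$ is a quotient of $\mathcal B$, and that Table 2 is an upper bound.

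Now suppose that $\phi$ exists. Then $a^2b^2\neq0$ in both algebras. The product
$$d(x)u(y)\lambda(z)\lambda(z')=\langle x,y\rangle\lambda(y)\lambda(x)\lambda(z)\lambda(z')$$
equals $\pm a^2b^2$ for suitable arguments. By cyclicity, $\phi(\zeta)\ne0$.

The same product and its mirror image show that each entry of length less than four in the first two rows of Table 2 can be multiplied up to $a^2b^2$. So can the quintet and the singlet in $ud$. Indeed, setting $x=y$ in (3.10), or contracting $x$ with $y$, gives a nonzero multiple of the triplet $\mu\lambda$.

Hence every entry of Table 2 is nonzero. The two-sided socle of $\mathcal B$ is graded and $SL(E)$-stable, so it is spanned by $a^2b^2$ and $\zeta$. Every nonzero ideal therefore contains one of these two elements, and $\phi$ vanishes on neither. It follows that $\mathcal B\to\mathcal B'$ is injective and that the form $\phi(XY)$ is nondegenerate. ∎

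## 4 Modularity and non-rationality

### 4.1 Torus blocks

We use Zhu's results on $C_2$-cofinite VOAs [11], extended to superalgebras in [12]. Torus correlators defined by supertraces converge and are elliptic. They reduce to one-point functions, which solve differential equations with a regular singularity at $q=0$. Their modular transforms have the same properties, and obey the same OPEs and Ward identity.

Let $\mathcal C$ be the span of the modular transforms of the torus correlators of the simple modules. Its elements are $SL(E)$-invariant, since a connected group fixes each of the finitely many simple modules.

**Lemma 3:** *The space $\mathcal C$ is a sum of three parts, whose $q$-expansions involve only weights in $-1+\mathbb N$, $-\frac65+\mathbb N$ and $-\frac45+\mathbb N$. The first part has dimension at most four, with equality only if the supertrace of Lemma 2 exists. Each of the others has dimension at most one, with equality only if $\mathcal S$, respectively $\mathcal S'$, exists.*

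*Proof.* This is a form of Miyamoto's argument [9]. Take an element of $\mathcal C$ and integrate its correlators over ordered parallel $A$-cycles. This defines a function $\Phi(X;\tau)$ for every word $X$ in the modes of total weight zero. The OPE implies that $\Phi$ respects the relations among modes. Ellipticity and the Ward identity give
$$\Phi(O_mX)=\pm q^{-m}\Phi(XO_m),\qquad \Phi(L_0X)=\big(q\partial_q+\tfrac c{24}\big)\Phi(X),\tag{4.1}$$
with the usual super sign.

Expand $\Phi=\sum_h\phi_h(X;\tau)\,q^{h-c/24}$. The coefficients are polynomials in $\tau$, and the weights $h$ are bounded below independently of $X$. By the second equation in (4.1), the values $\phi_h(X)=\phi_h(X;0)$ determine $\Phi$. By the first,
$$\phi_h(YX)=\pm\phi_{h+\mathrm{wt}X}(XY).\tag{4.2}$$
Hence the functionals $Y\mapsto\phi_h(YX)$ span a $\mathcal V$-module with weights bounded below, of which $\phi_h$ is a matrix element. Section 3.2 then restricts $h$ as claimed. The three classes are separated by $\tau\to\tau+1$.

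In the integer class, (4.2) shows that $\phi_{-1}+\phi_0$ restricts to an invariant supertrace $\phi$ on $\mathcal B'$. If $\phi=0$, then $\phi_{-1}=\phi_0=0$, because $1-f$ factors through $M_{-1}$. The modules just constructed then have no vectors of weight $-1$ or $0$. They therefore vanish, and so does $\Phi$.

Cyclicity expresses $\phi$ on $uAd$ through its values on $A$. The invariants of $A$ are spanned by $e,s,a^2b^2$. So $\phi$ is determined by the four numbers $\phi(f),\phi(e),\phi(s),\phi(a^2b^2)$, which proves the first claim.

In the other two classes, $\Phi$ is determined in the same way by a supertrace on a quotient of $\mathbb C$ or of $\mathrm{Mat}(1|2)$. ∎

### 4.2 The bound is attained

Let $\mathcal X$ be the span of the modular transforms of the vacuum supercharacter $\chi_0=q^{7/6}(1+\cdots)$. By Lemma 3 its dimension is $n=m+j+j'$, with $m\le4$ and $j,j'\le1$. The exponents of $q$ in the three parts lie in
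$$\tfrac16+\mathbb N,\qquad -\tfrac1{30}+\mathbb N,\qquad \tfrac{11}{30}+\mathbb N .$$
Choose a basis that is adapted to this splitting and contains $\chi_0$.

The Wronskian of this basis is a nonzero modular form of weight $n(n-1)$, holomorphic on the upper half-plane, with a character of $PSL(2,\mathbb Z)$. It is an eigenfunction of $\tau\to\tau+1$, so it contains no logarithms. Its order at $q=0$ lies in $\frac16\mathbb Z$, which forces $j=j'$.

This order is at least the sum of the leading exponents of the basis. By the valence formula it is at most $n(n-1)/12$. Therefore
$$1+\frac n6=\frac76+\frac{m-1}6+\frac j3\;\le\;\frac{n(n-1)}{12}.$$
This inequality fails for $n\le5$. Hence $m=4$ and $j=j'=1$.

By Lemmas 2 and 3, all four simple modules exist, and $\mathcal B'=\mathcal B$ is self-injective of dimension $10+8+8+8=34$. The radical layers in (iii) are read off from Table 2.

The nilpotent part of $L_0$ is an even central element of the radical of $\mathcal B$. It is therefore a combination of paths of length at least two, and its cube vanishes. Its square at the vertex $e$ is $t^2=32a^2b^2\ne0$. This proves the Result, apart from the supercharacters.

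### 4.3 Supercharacters

By [2], $q^{-7/6}\chi_0$ is the Schur index of the gauge theory. Its expansion [1] begins
$$1-q^2+2q^3+2q^4+4q^5+q^6+2q^7+5q^8+4q^9+12q^{10}+\cdots .$$
The closed form in Table 1 appears in [1], where it is credited to Razamat, and it has the same expansion to this order. Its modular transforms lie in the span of the six functions
$$\eta^4,\quad\tau\eta^4,\quad\tau^2\eta^4,\quad q^{-1/30}G^2,\quad \eta(5\tau)/\eta(\tau),\quad q^{11/30}H^2 .\tag{4.3}$$

Suppose that $\chi_0$ differs from the closed form. The modular transforms of the difference span a space of dimension $n\le12$. All its exponents are at least $-\frac1{30}$, and one is at least $\frac76+11$. Its Wronskian then has order at least $\frac{73}6-\frac{11}{30}>11\ge n(n-1)/12$, which is impossible. This proves the closed form, and shows that (4.3) is a basis of $\mathcal X$.

Since $\dim\mathcal C\le6=\dim\mathcal X$, every simple supercharacter lies in $\mathcal X$. Those of $\mathcal S$ and $\mathcal S'$ are fixed by their leading terms. By Section 3.3, $\mathcal L_0$ has one even and two odd states. Its supercharacter is thus $q^{1/6}(1-q+\cdots)$ and is free of logarithms, so it equals $\eta^4+3\chi_0$.

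Part (iii) of the Result now gives
$$\mathrm{sch}\,\mathcal P_{\mathcal V}=2\,\mathrm{sch}\,\mathcal P_{\mathcal L}=4\,\frac{\eta(5\tau)}{\eta(\tau)} .$$
The solution $\chi_{-1}=\eta(5\tau)/\eta(\tau)$ of the modular differential equation in [1] is therefore not the supercharacter of a simple module. It is half the supercharacter of $\mathcal P_{\mathcal L}$.

## 5 Discussion

Several questions remain open.

- We have not determined the fusion rules or proved rigidity. Rigidity requires projective modules to be injective, so the Result verifies one necessary condition.
- The only defining relation of $\mathcal B$ at the vacuum vertex is the triplet (R3). Hence $\mathrm{Ext}^2(\mathcal V,\mathcal V)$ is the adjoint representation of the outer $SL(2)$. It would be interesting to know whether this group reproduces the Lie algebra of automorphisms for every Higgsless theory.
- The largest Jordan block has size $\operatorname{rank}G+1$, in line with the observation in [2] that the highest power of $\log q$ equals the rank. Here the value is forced by the high order of vanishing of the vacuum character. We do not know whether this mechanism extends to the $\mathrm{USp}(8)\times\mathrm{SO}(6)$ theory.

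## A The null state at weight six

Define
$$Q_{m,n}=\Lambda_m(\xi_+)\Lambda_n(\xi_-)-\Lambda_m(\xi_-)\Lambda_n(\xi_+)-L_mL_n,\qquad \mathsf Q_{mn}=Q_{-m,-n}|0\rangle .$$
By (2.1), $Q_{m,n}=Q_{n,m}$. The Virasoro algebra acts by
$$[L_k,Q_{m,n}]=(k-m)Q_{m+k,n}+(k-n)Q_{m,n+k}+\tfrac73(k^3-k)(\delta_{k+m,0}L_n+\delta_{k+n,0}L_m).$$

Let $\langle x,y\rangle^2\Sigma_n$ be the singlet part of $W_{3-n}(x)W_{-3}(y)|0\rangle$. Then $L_1\Sigma_n=(n-1)\Sigma_{n-1}$ and $L_2\Sigma_n=(n+1)\Sigma_{n-2}$. From $W_{-3}(y)|0\rangle=\Lambda_{-1}(y)\Lambda_{-2}(y)|0\rangle$ and (2.2), we get
$$W_{-1}(x)W_{-3}(y)|0\rangle=\langle x,y\rangle\big(3\Lambda_{-1}(y)\Lambda_{-3}(x)-(T\Lambda)_{-2}(x)\Lambda_{-2}(y)\big)|0\rangle .$$
This determines $\Sigma_4$. It also determines $\Sigma_3$ and $\Sigma_5$, because by (b) the operator $L_1$ is injective on the three singlets of weight five. Omitting the vacuum vector,
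$$\Sigma_3=3L_{-3},\qquad\Sigma_4=3L_{-4}-2L_{-2}^2-\mathsf Q_{22},\qquad \Sigma_5=2L_{-5}-2L_{-3}L_{-2}-\mathsf Q_{32}.$$

In $\mathcal R_{\mathcal V}$ we have $\mathsf Q_{22}=2\Lambda_+\Lambda_--T^2$ and $\Sigma_6=-\frac23(W_{+-}^2-W_{++}W_{--})$. So (c) lifts to a relation
$$17L_{-2}^3+12L_{-2}\mathsf Q_{22}-24\Sigma_6+c_1\mathsf Q_{42}+c_2\mathsf Q_{33}+c_3L_{-4}L_{-2}+c_4L_{-3}^2+c_5L_{-6}=0,\tag{A.1}$$
whose last five terms span the singlets of weight six in $C_2(\mathcal V)$. Applying $L_1$ and $L_2$ gives, respectively,
$$5c_1+8c_2=-192,\qquad5c_3+8c_4=-393,\qquad4c_4+7c_5=138,$$
$$6c_1=-192,\qquad6c_3=-366,\qquad14c_1-14c_3+10c_4+8c_5=504 .$$
The unique solution is $(c_1,\dots,c_5)=(-32,-4,-61,-11,26)$. The consistency of these six equations in five unknowns checks (c), and confirms that its sign convention matches $\langle\xi_+,\xi_-\rangle=1$.

It remains to take zero modes $o(\cdot)$ on lowest-weight vectors. For $n\ge2$, the standard reduction is
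$$o(L_{-n}v)=(-1)^n\big((n-1)h+\mathrm{wt}\,v\big)\,o(v).$$
The field $\sum Q_{m,n}z_1^{-m-2}z_2^{-n-2}$ is regular at $z_1=z_2$. By symmetry, $Q_{n,-n}$ kills lowest-weight vectors unless $n=0$. Taking derivatives of the field, we find
$$o(\mathsf Q_{mn})=(-1)^{m+n}(m-1)(n-1)(s-h^2).$$

Zhu's product formula says that the singlet part of $w(x,x)w(y,y)$ is $\langle x,y\rangle^2\,o(\Sigma_6+3\Sigma_5+3\Sigma_4+\Sigma_3)$. By (3.1), the same coefficient equals
$$-\tfrac23\big((ab+ba)^2-2a^2b^2-2b^2a^2\big)=-\tfrac23s(s+t).$$
Hence
$$o(\Sigma_6)=-\tfrac23s(s+t)-6h^2+3h-3(s-h^2).$$
The zero mode of (A.1) is therefore
$$h(h+1)(5h+6)+(12h+8)s+16s(s+t)=0,$$
which is (3.2).

## References

[1] S. Chen, A. Deb and L. Rastelli, *Higgsless Lagrangian SCFTs and Strongly Finite VOAs*, arXiv:2607.08813.

[2] S. Chen and A. Deb, *Vertex algebras of Higgsless Lagrangian SCFTs*, arXiv:2612.44830.

[3] H. Jiang, *Higgsless Lagrangian SCFTs, VOAs, and Macdonald indices*, arXiv:2612.41694.

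[4] C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli and B. van Rees, *Infinite chiral symmetry in four dimensions*, Commun. Math. Phys. 336 (2015) 1359.

[5] B. Feigin and I. Tipunin, *Logarithmic CFTs connected with simple Lie algebras*, arXiv:1002.5047.

[6] M. Gaberdiel and H. Kausch, *A rational logarithmic conformal field theory*, Phys. Lett. B 386 (1996) 131.

[7] D. Adamović and A. Milas, *On the triplet vertex algebra $\mathcal W(p)$*, Adv. Math. 217 (2008) 2664.

[8] K. Nagatomo and A. Tsuchiya, *The triplet vertex operator algebra $W(p)$ and the restricted quantum group at root of unity*, arXiv:0902.4607.

[9] M. Miyamoto, *Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness*, Duke Math. J. 122 (2004) 51.

[10] S. Mathur, S. Mukhi and A. Sen, *On the classification of rational conformal field theories*, Phys. Lett. B 213 (1988) 303.

[11] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996) 237.

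[12] J. van Ekeren, *Modular invariance for twisted modules over a vertex operator superalgebra*, Commun. Math. Phys. 322 (2013) 333.

[13] C. Dong, H. Li and G. Mason, *Vertex operator algebras and associative algebras*, J. Algebra 206 (1998) 67.
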